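\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\re}{\mathrm{e}}
\newcommand{\im}{\mathbf{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of the sharp deviations of Poisson shot noise processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Torrisi and Leonardi derived the exact tail asymptotics of Poisson shot noise processes from the theory of mod-$\phi$ convergence. We give a short self-contained proof, under weaker hypotheses. In the non-lattice case it consists of one application of dominated convergence, followed by L\'evy's continuity theorem. The same computation gives the moderate deviations, with no lattice or density assumption. We also prove the full expansion in the lattice case, and the stable approximation with an improved rate.
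\end{abstract}

\section{Introduction}

A Poisson shot noise process is a random sum
\[
S_t:=\sum_{n\geq 1}H(t-T_n,M_n)\mathbf{1}_{(0,t]}(T_n),\quad t>0.
\]
The times $T_n$ form a Poisson process of constant intensity $\lambda>0$ on $(0,\infty)$. The marks $M_n$ are i.i.d.\ elements of a measurable space $\mathrm M$, independent of the times, and the shot shape $H:[0,\infty)\times\mathrm M\to\R$ is measurable. Such sums describe, for instance, insurance claims settled with delay and the counting functions of Poisson cluster and Hawkes processes.

Central limit theorems for $S_t$ can be found in \cite{Lane,KM}, and moderate deviations based on cumulant bounds in \cite{KT}. Gao and Zhu \cite{GZ} obtained exact tail asymptotics for linear Hawkes processes. For a general non-negative shot shape, these asymptotics are the main theorem of Torrisi and Leonardi \cite[Theorems 3.1 and 3.2]{TL}.

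The proof in \cite{TL} verifies mod-$\phi$ convergence and then invokes the deviation theorems of F\'eray, M\'eliot and Nikeghbali \cite{FMN}, where most of the work lies. In the non-lattice case these follow Bahadur and Ranga Rao \cite{BR}: the law is exponentially tilted, and a smoothing inequality is used to approximate the tilted distribution function by an Edgeworth expansion, with error $o(t^{-1/2})$. See \cite{FH} for higher orders. The other general route, due to Chaganty and Sethuraman \cite{CS}, goes through a local limit theorem for the tilted law, which must then be extended to a test function with unbounded support.

This paper contains direct proofs of: $(i)$ the sharp deviations, non-lattice and lattice, including all the correction terms; $(ii)$ the fluctuations at scales $o(t)$ of \cite[Theorem 3.4]{TL}, as a by-product of the non-lattice proof; $(iii)$ the stable approximation of \cite[Theorems 6.1 and 6.2]{TL}. Item $(i)$ is our main purpose, and item $(iii)$ is independent of the others.

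The method is as follows. Let $\theta$ be the saddle point for the level $tx$. We multiply the law of $\theta(S_t-tx)$ by the weight
\[
\re^{y}h(y),\quad\text{where}\quad h(y)=4\,\frac{y-\sin y}{y^3},
\]
instead of the usual $\re^y$. The Fourier transform of $h$ has compact support, so that of the weighted law is an integral over bounded frequencies, and dominated convergence finds its limit. On the other hand, $h$ is positive and decays only like $y^{-2}$. Hence the function $\mathbf 1\{y\geq0\}\re^{-y}/h(y)$, which recovers the tail probability from the weighted law, is \emph{bounded}, and ordinary weak convergence finishes the proof. We need no rate of convergence, Edgeworth term, smoothing inequality, local limit theorem or approximation of test functions. Since the variable has been scaled by $\theta$, the argument is unchanged when $\theta\to0$, which is the moderate regime.

The ingredients are classical. Exponential tilting is due to Cram\'er. Multiplying by a positive function with compactly supported Fourier transform, and then applying the continuity theorem, is the device used by Breiman \cite[Chapter 10]{Br} for the local limit theorem of Shepp \cite{Sh}. Our dominated convergence step is the usual one in local limit theory, as in \cite{DKN}. Test functions with compactly supported Fourier transform have also been used for sharp deviations, for example in \cite{BSS}. Our contribution is to apply Breiman's device at the scale $1/\theta$, with a weight that dominates the truncated exponential, so that it yields the tail itself in both regimes. In the lattice case we use the standard Laplace method, as do \cite{FMN,GZ}.

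Section \ref{sec:prel} fixes the notation and the tools. The results are stated in Sections \ref{sec:main} and \ref{sec:stable} and proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

\subsection{Compound Poisson laws}

Let $Z\geq0$ be a random variable with
\begin{equation}\label{eq:light}
\PP(Z>0)>0\quad\text{and}\quad a:=\sup\{\gamma:\ \E[\re^{\gamma Z}]<\infty\}\in(0,\infty].
\end{equation}
The compound Poisson law $\phi_{\lambda,Z}$ has Laplace transform $\re^{\eta}$, where
\[
\eta(z):=\lambda(\E[\re^{zZ}]-1),\quad z\in D:=\{z\in\mathbb C:\ \mathrm{Re}\,z<a\}.
\]
The function $\eta$ is analytic, with $\eta^{(j)}(z)=\lambda\E[Z^j\re^{zZ}]$ for $j\geq1$. Thus $\eta''>0$ on $(-\infty,a)$, and $\eta'$ maps this interval increasingly onto $(0,\lambda\E[Z\re^{aZ}])$. We write $x\mapsto\theta_x$ for its smooth inverse. On this range the Fenchel--Legendre transform of $\eta$ is
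\[
\eta^*(x)=x\theta_x-\eta(\theta_x).
\]
A law is lattice if it is carried by an arithmetic progression. In particular, if $uZ\in2\pi\mathbb Z$ a.s.\ for some real $u\neq0$, then $\phi_{\lambda,Z}$ is lattice.

\subsection{The continuity theorem and a weight function}

For a finite measure $\nu$ on $\R$, put $\widehat\nu(\xi):=\int\re^{\im\xi y}\nu(\rd y)$. We use L\'evy's continuity theorem in the following textbook form (see \cite[Sections 25 and 26]{Bi}, and divide by the total masses).

\begin{Lemma}\label{le:levy}
Let $\nu_t$ and $\nu$ be finite non-zero positive measures on $\R$ such that $\widehat\nu_t\to\widehat\nu$ pointwise as $t\to\infty$. Then $\int f\,\rd\nu_t\to\int f\,\rd\nu$ for every bounded measurable $f$ whose set of discontinuities is $\nu$-null.
\end{Lemma}

Let $\rho(u):=(\max\{1-|u|,0\})^2$. Two integrations by parts give
\begin{equation}\label{eq:h}
h(y):=\int_\R\rho(u)\re^{\im uy}\,\rd u=4\,\frac{y-\sin y}{y^3},\qquad h(0)=\frac23.
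\end{equation}
So $h$ is continuous and strictly positive, and $h(y)\sim4/y^2$ as $|y|\to\infty$. By Fourier inversion, the measure $h(y)\,\rd y$ has Fourier transform $2\pi\rho$.

\section{Sharp deviations and fluctuations}\label{sec:main}

Throughout this section and its proofs, $H$ is non-negative and $Z:=\sup_{s\geq0}H(s,M_1)$ satisfies \eqref{eq:light}. Put $R_t:=\int_t^\infty(Z-H(s,M_1))\,\rd s$. Our basic hypothesis is
\begin{equation}\label{eq:R}
\E[\re^{\gamma Z}R_0]<\infty\quad\text{for every }\gamma\in[0,a).
\end{equation}
For the lattice expansion we require that, for some $\sigma\in\mathbb N:=\{1,2,\ldots\}$,
\begin{equation}\label{eq:Rspeed}
\E[\re^{\gamma Z}R_t]=O(t^{-\sigma})\quad\text{as }t\to\infty,\text{ for every }\gamma\in[0,a).
\end{equation}
This implies \eqref{eq:R}, because $R_0\leq tZ+R_t$. The corresponding hypotheses of \cite{TL} are $\|R_0\|_{L^q}<\infty$ and $\|R_t\|_{L^q}\leq\kappa_qt^{-\sigma}$ for large $t$, both for all $q>1$. They imply \eqref{eq:R} and \eqref{eq:Rspeed}, respectively, by H\"older's inequality. For $z\in D$ we set
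\[
\varphi(z):=\int_0^\infty\E[\re^{zH(s,M_1)}-\re^{zZ}]\,\rd s,\qquad\psi(z):=\re^{\lambda\varphi(z)}.
\]
We check in Lemma \ref{le:transform} that $\psi$ is well defined and analytic.

\subsection{Deviations of order $t$}

\begin{Theorem}[Non-lattice case]\label{thm:nonlattice}
Suppose that \eqref{eq:R} holds and that $\phi_{\lambda,Z}$ is non-lattice. If $\lambda\E[Z]<x<\lambda\E[Z\re^{aZ}]$, then, as $t\to\infty$,
\[
\PP(S_t\geq tx)\sim\frac{\exp(-t\eta^*(x)+\lambda\varphi(\theta_x))}{\theta_x\sqrt{2\pi\lambda t\,\E[Z^2\re^{\theta_xZ}]}}.
\]
\end{Theorem}

One formula gives all the coefficients in the lattice case. For $f$ analytic near $\theta<a$ and $k\geq0$, let
\begin{equation}\label{eq:ck}
c_k(f,\theta):=\sum\frac{f^{(n)}(\theta)}{n!}\,\frac{(-1)^r(2r-1)!!}{\eta''(\theta)^r}\prod_{l\geq1}\frac1{m_l!}\left(\frac{\eta^{(l+2)}(\theta)}{(l+2)!}\right)^{m_l}.
\end{equation}
The sum runs over the non-negative integers $n,m_1,m_2,\ldots$ with $n+\sum_llm_l=2k$. We have written $r:=k+\sum_lm_l$ and $(-1)!!:=1$. In particular, $c_0(f,\theta)=f(\theta)$.

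\begin{Theorem}[Lattice case]\label{thm:lattice}
Suppose that \eqref{eq:Rspeed} holds, that $H$ is integer-valued, and that the greatest common divisor $d$ of the support of $Z$ is $1$. Let $t\to\infty$ with $tx\in\mathbb N$.\\
$(i)$ If $0<x<\lambda\E[Z\re^{aZ}]$, then, with $a_k(\theta):=c_k(\psi,\theta)$,
\[
\PP(S_t=tx)=\frac{\re^{-t\eta^*(x)}}{\sqrt{2\pi t\eta''(\theta_x)}}\left(\psi(\theta_x)+\sum_{k=1}^{\sigma-1}\frac{a_k(\theta_x)}{t^k}+O(t^{-\sigma})\right).
\]
$(ii)$ If $\lambda\E[Z]<x<\lambda\E[Z\re^{aZ}]$, then, with $\widetilde\psi(z):=\psi(z)/(1-\re^{-z})$ and $b_k(\theta):=(1-\re^{-\theta})c_k(\widetilde\psi,\theta)$,
\[
\PP(S_t\geq tx)=\frac{\re^{-t\eta^*(x)}}{\sqrt{2\pi t\eta''(\theta_x)}}\,\frac1{1-\re^{-\theta_x}}\left(\psi(\theta_x)+\sum_{k=1}^{\sigma-1}\frac{b_k(\theta_x)}{t^k}+O(t^{-\sigma})\right).
\]
\end{Theorem}

The case $d>1$ is treated in Remark \ref{re:span}.

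\subsection{Fluctuations of order $o(t)$}

Put $x_0:=\eta'(0)=\lambda\E[Z]$ and $W_t:=(S_t-tx_0)/\sqrt{t\eta''(0)}$. Let $N$ be a standard Gaussian random variable, and write $\theta^{(j)}_{x_0}$ for the $j$th derivative of $x\mapsto\theta_x$ at $x_0$.

\begin{Theorem}\label{thm:fluct}
Suppose that \eqref{eq:R} holds, and let $y=y(t)$ be a real function. As $t\to\infty$:\\
$(i)$ If $y=o(t^{1/6})$, then $\PP(W_t>y)\sim\PP(N>y)$.\\
$(ii)$ If $y\to\infty$ and $y=o(t^{1/2})$, then, with $x=x(t):=x_0+y\sqrt{\eta''(0)/t}$,
\[
\PP(W_t>y)\sim\frac{\re^{-t\eta^*(x)}}{\theta_x\sqrt{2\pi t\eta''(\theta_x)}}\sim\frac{\re^{-t\eta^*(x)}}{y\sqrt{2\pi}}\qquad\text{and}\qquad t\eta^*(x)\sim\frac{y^2}2.
\]
$(iii)$ If $y\to\infty$ and $y=o(t^{1/2-1/m})$ for an integer $m\geq3$, then
\[
\PP(W_t>y)\sim\frac1{y\sqrt{2\pi}}\exp\left(-\frac{y^2}2-y^2\sum_{j=1}^{m-2}\eta''(0)^{(j+2)/2}\frac{\theta_{x_0}^{(j+1)}}{(j+2)!}\Big(\frac y{\sqrt t}\Big)^j\right).
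\]
The derivatives are obtained recursively by differentiating $\theta'_x=1/\eta''(\theta_x)$ and using $\theta_{x_0}=0$.
\end{Theorem}

\subsection{Remarks on the statements}

\begin{Remark}[The span of the lattice]\label{re:span}
The condition $d=1$ is left implicit in \cite[Theorem 3.2]{TL}. It is needed: if $H\equiv2$, then $\PP(S_t=tx)=0$ for odd $tx$. For every $d\geq1$ we shall prove that the two probabilities in Theorem \ref{thm:lattice} equal
\begin{equation}\label{eq:span}
\frac{\re^{-t\eta^*(x)}}{\sqrt{2\pi t\eta''(\theta_x)}}\left(\sum_{k=0}^{\sigma-1}\frac{c_k(f_d,\theta_x)}{t^k}+O(t^{-\sigma})\right),\qquad f_d(z):=\sum_{j=0}^{d-1}\re^{-2\pi\im jtx/d}f\Big(z+\frac{2\pi\im j}d\Big),
\end{equation}
where $f=\psi$ in Part $(i)$ and $f=\widetilde\psi$ in Part $(ii)$. For $d=1$ this is Theorem \ref{thm:lattice}.
\end{Remark}

\begin{Remark}[The coefficients]
Our $a_k$ is that of \cite[Proposition 7.3]{TL}. So is our $b_k$, once the factor $\re^{m\theta_x}(1-\re^{-\theta_x})^{-m-1}$ printed there, with $m=m_1+\dots+m_n$, is corrected to $\re^{-m\theta_x}(1-\re^{-\theta_x})^{-m}$.
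\end{Remark}

\begin{Remark}[No density is needed]
For shots that are not integer-valued, \cite[Theorem 3.4]{TL} assumes that $\phi_{\lambda,Z}$ is absolutely continuous. Taken literally this never holds, since $\phi_{\lambda,Z}$ has an atom at $0$. Theorem \ref{thm:fluct} requires no condition of this kind.
\end{Remark}

\section{Stable approximation}\label{sec:stable}

Here the hypotheses of Section \ref{sec:main} are dropped. Let $H(s,m)=mF(s)$, where $F$ is a distribution function on $[0,\infty)$. Let $M_1$ be stable with parameters $c>0$, $\alpha\in(0,2]$ and $\beta\in[-1,1]$, where $\beta=0$ if $\alpha=1$. That is,
\[
\E[\re^{\im\xi M_1}]=\re^{-\ell(\xi)},\qquad\ell(\xi):=|c\xi|^\alpha(1-\im\tau\,\mathrm{sgn}\,\xi),
\]
with $\tau:=\beta\tan(\pi\alpha/2)$ if $\alpha\neq1$ and $\tau:=0$ if $\alpha=1$. Let $S$ have characteristic function $\re^{-\lambda\ell}$.

\begin{Theorem}\label{thm:stable}
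There is a constant $C$ such that, for all $t>0$,
\[
\sup_{y\in\R}|\PP(S_t/t^{1/\alpha}\leq y)-\PP(S\leq y)|\leq\frac Ct\left(1+\int_0^t(1-F(s)^\alpha)\,\rd s\right).
\]
\end{Theorem}

The right-hand side tends to $0$, and it is $O(t^{\kappa-1})$ whenever the integral is $O(t^\kappa)$ with $\kappa\geq0$. This contains \cite[Theorems 6.1 and 6.2]{TL}. When $\alpha>1$ and the integral is bounded, it improves the rate given there from $t^{-1/\alpha}$ to $t^{-1}$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:nonlattice}}

All that we use about the process is the following formula, which is verified at the end of this subsection.

\begin{Lemma}\label{le:transform}
Assume \eqref{eq:R}. There are analytic functions $\psi_t$ on $D$ and a smooth function $g$ on $(-\infty,a)\times\R$ such that, for $\theta<a$, $x=\eta'(\theta)$ and $u\in\R$,
\begin{equation}\label{eq:key}
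\re^{t\eta^*(x)}\,\E[\re^{(\theta+\im u)(S_t-tx)}]=\psi_t(\theta+\im u)\,\re^{-tu^2g(\theta,u)/2}.
\end{equation}
They have the following properties.\\
$(i)$ $\psi_t\to\psi$ uniformly on compact subsets of $D$, so $\psi$ is analytic. Under \eqref{eq:Rspeed} the error is $O(t^{-\sigma})$.\\
$(ii)$ $g(\theta,0)=\eta''(\theta)>0$. For $u\neq0$ we have $\mathrm{Re}\,g(\theta,u)>0$, unless $uZ\in2\pi\mathbb Z$ a.s.
\end{Lemma}

Theorem \ref{thm:nonlattice} is the case $\theta(t)\equiv\theta_x$ of the next proposition.

\begin{Proposition}\label{prop:tail}
Assume \eqref{eq:R}. Let $\theta=\theta(t)\in(0,a)$ satisfy $\theta\to\theta_*\in[0,a)$ and $b:=\theta\sqrt t\to\infty$, and put $x:=\eta'(\theta)$. If $\theta_*>0$, assume also that $\phi_{\lambda,Z}$ is non-lattice. Then
\[
b\,\re^{t\eta^*(x)}\,\PP(S_t\geq tx)\longrightarrow K:=\frac{\psi(\theta_*)}{\sqrt{2\pi\eta''(\theta_*)}},
\]
and the same holds for $\PP(S_t>tx)$.
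\end{Proposition}

\noindent{\it Proof.} Put $Y_t:=\theta(S_t-tx)$ and consider the finite positive measure
\[
\nu_t(\rd y):=b\,\re^{t\eta^*(x)}\,\re^yh(y)\,\PP(Y_t\in\rd y).
\]
Fix $\xi\in\R$. By \eqref{eq:h} and Fubini's theorem, and then by \eqref{eq:key} and the substitution $v=bu$,
\begin{align}
\widehat\nu_t(\xi)&=b\int_\R\rho(u-\xi)\,\re^{t\eta^*(x)}\,\E[\re^{(1+\im u)Y_t}]\,\rd u\nonumber\\
&=\int_\R\rho\Big(\frac vb-\xi\Big)\,\psi_t\Big(\theta+\frac{\im v}{\sqrt t}\Big)\exp\Big(-\frac{v^2}2\,g\Big(\theta,\frac v{\sqrt t}\Big)\Big)\,\rd v.\label{eq:nuhat}
\end{align}
For each $v$, the last integrand tends to $\rho(\xi)\psi(\theta_*)\re^{-v^2\eta''(\theta_*)/2}$.

To dominate it, note that it vanishes unless $|v|/\sqrt t\leq L\theta$, where $L:=|\xi|+1$. By Lemma \ref{le:transform}$(ii)$, $\mathrm{Re}\,g>0$ on the segment $\{\theta_*\}\times[-L\theta_*,L\theta_*]$. Indeed, if $\theta_*>0$ this follows from the non-lattice assumption, and if $\theta_*=0$ the segment is the single point $(0,0)$. By continuity, $\mathrm{Re}\,g\geq2\delta>0$ on a compact neighbourhood of the segment in $(-\infty,a)\times\R$. For large $t$, this neighbourhood contains every point $(\theta,v/\sqrt t)$ with $|v|/\sqrt t\leq L\theta$, and the $\psi_t$ are uniformly bounded on it by Lemma \ref{le:transform}$(i)$. So the integrand in \eqref{eq:nuhat} is dominated by a constant times $\re^{-\delta v^2}$, and
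\[
\widehat\nu_t(\xi)\longrightarrow\rho(\xi)\psi(\theta_*)\sqrt{2\pi/\eta''(\theta_*)}=2\pi K\rho(\xi).
\]

The limit is the Fourier transform of $Kh(y)\,\rd y$. The function $f(y):=\mathbf 1\{y\geq0\}\re^{-y}/h(y)$ is bounded, and it is continuous except at $0$. Lemma \ref{le:levy} therefore gives
\[
b\,\re^{t\eta^*(x)}\,\PP(S_t\geq tx)=\int f\,\rd\nu_t\longrightarrow K\int_0^\infty\re^{-y}\,\rd y=K.
\]
For the strict inequality, use $\mathbf 1\{y>0\}$ in the definition of $f$.\hfill$\square$

\medskip
\noindent{\it Proof of Lemma \ref{le:transform}.} Given their number, the Poisson times in $(0,t]$ are distributed as independent uniform points. Summing over this number gives, for $z\in D$,
\begin{equation}\label{eq:laplace}
\E[\re^{zS_t}]=\exp\Big(\lambda\int_0^t(\E[\re^{zH(s,M_1)}]-1)\,\rd s\Big)=\re^{t\eta(z)}\psi_t(z),
\end{equation}
where $\psi_t(z):=\exp(\lambda\int_0^t\E[\re^{zH(s,M_1)}-\re^{zZ}]\,\rd s)$. Let $\gamma\in[0,a)$ and $\mathrm{Re}\,z\leq\gamma$. The derivative of $r\mapsto\re^{zr}$ on $[0,Z]$ is bounded by $|z|\re^{\gamma Z}$, so
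\[
\int_t^\infty\E\big[|\re^{zH(s,M_1)}-\re^{zZ}|\big]\,\rd s\leq|z|\,\E[\re^{\gamma Z}R_t],\quad t\geq0.
\]
(This estimate is also the starting point of \cite{TL}.) By \eqref{eq:R}, the right-hand side is finite at $t=0$ and decreases to $0$ as $t\to\infty$. This proves $(i)$, including the rate under \eqref{eq:Rspeed}.

Next, Taylor's formula gives
\begin{equation}\label{eq:g}
\eta(\theta+\im u)=\eta(\theta)+\im ux-\frac{u^2}2g(\theta,u),\qquad g(\theta,u):=2\int_0^1(1-r)\,\eta''(\theta+\im ru)\,\rd r.
\end{equation}
Together with \eqref{eq:laplace}, this is \eqref{eq:key}. Taking real parts in \eqref{eq:g} yields $u^2\,\mathrm{Re}\,g(\theta,u)=2\lambda\E[\re^{\theta Z}(1-\cos uZ)]$, and $(ii)$ follows.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:lattice} and Remark \ref{re:span}}

Write $\theta:=\theta_x$. In Part $(i)$ let $p_t:=\PP(S_t=tx)$ and $w:=1$. In Part $(ii)$, where $\theta>0$, let $p_t:=\PP(S_t\geq tx)$ and $w(z):=(1-\re^{-z})^{-1}=\sum_{j\geq0}\re^{-jz}$. In both cases $f=w\psi$.

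\medskip
\noindent{\it Step 1: Inversion.} For $n\in\mathbb Z$, the integral $\frac1{2\pi}\int_{-\pi}^\pi w(\theta+\im u)\re^{(\theta+\im u)n}\,\rd u$ equals $\mathbf 1\{n=0\}$ in Part $(i)$ and $\mathbf 1\{n\geq0\}$ in Part $(ii)$. Put $n=S_t-tx$ and take expectations. By \eqref{eq:key},
\[
2\pi\,\re^{t\eta^*(x)}p_t=\int_{-\pi}^\pi(w\psi_t)(\theta+\im u)\,\re^{-tu^2g(\theta,u)/2}\,\rd u.
\]
If $d>1$, we first fold this integral onto $[-\pi/d,\pi/d]$. The integrand is $2\pi$-periodic, and $\eta$ has period $2\pi\im/d$. So, by \eqref{eq:g}, the shift $u\mapsto u+2\pi j/d$ multiplies the exponential by $\re^{-2\pi\im jtx/d}$. Summing over $j=0,\ldots,d-1$ produces the sum that defines $f_d$, with $w\psi_t$ in place of $f$.

We have $uZ\in2\pi\mathbb Z$ a.s.\ only if $ud\in2\pi\mathbb Z$. Hence $\mathrm{Re}\,g(\theta,u)\geq2\delta>0$ for $|u|\leq\pi/d$, by Lemma \ref{le:transform}$(ii)$. By Lemma \ref{le:transform}$(i)$, replacing $\psi_t$ with $\psi$ changes the integral by $O(t^{-\sigma})\int_\R\re^{-\delta tu^2}\rd u=O(t^{-\sigma-1/2})$. Setting $\varepsilon:=t^{-1/2}$ and $u=\varepsilon v$, we obtain
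\begin{equation}\label{eq:A}
2\pi\sqrt t\,\re^{t\eta^*(x)}p_t=\int_{|\varepsilon v|\leq\pi/d}A(\varepsilon,v)\,\rd v+O(\varepsilon^{2\sigma}),\qquad A(\varepsilon,v):=f_d(\theta+\im\varepsilon v)\,\re^{-v^2g(\theta,\varepsilon v)/2}.
\end{equation}
The function $f_d$ depends on $t$ only through the residue of $tx$ modulo $d$, so we may regard it as fixed.

\medskip
\noindent{\it Step 2: Expansion in $\varepsilon$.} By the chain rule, $|\partial_\varepsilon^jA(\varepsilon,v)|\leq C_j(1+|v|)^{3j}\re^{-\delta v^2}$ whenever $|\varepsilon v|\leq\pi/d$. By Taylor's formula, the integral in \eqref{eq:A} is therefore
\[
\sum_{j=0}^{2\sigma-1}\varepsilon^j\int_\R A_j(v)\,\rd v+O(\varepsilon^{2\sigma}),\qquad A_j(v):=\frac{\partial_\varepsilon^jA(0,v)}{j!};
\]
the same bound shows that extending the integrals to $\R$ costs an exponentially small error. By \eqref{eq:g}, for fixed $v$ and small $\varepsilon$,
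\[
A(\varepsilon,v)=\re^{-\eta''(\theta)v^2/2}\sum_{n\geq0}\frac{f_d^{(n)}(\theta)}{n!}(\im\varepsilon v)^n\prod_{l\geq1}\exp\left(\varepsilon^l\,\frac{\eta^{(l+2)}(\theta)}{(l+2)!}(\im v)^{l+2}\right).
\]
Expand the $l$th exponential as a power series with index $m_l$. The terms of $A_j$ are those with $n+\sum_llm_l=j$, and each carries the power $(\im v)^{j+2\sum_lm_l}$. For odd $j$ they integrate to zero. For $j=2k$, the Gaussian moments
\[
\int_\R(\im v)^{2r}\re^{-\eta''(\theta)v^2/2}\,\rd v=\sqrt{\frac{2\pi}{\eta''(\theta)}}\,\frac{(-1)^r(2r-1)!!}{\eta''(\theta)^r}
\]
and \eqref{eq:ck} give $\int_\R A_{2k}(v)\,\rd v=\sqrt{2\pi/\eta''(\theta)}\,c_k(f_d,\theta)$. This proves \eqref{eq:span}.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:fluct}}

\noindent{\it Proof of Parts $(ii)$ and $(iii)$.} We have $\{W_t>y\}=\{S_t>tx\}$ and $x\downarrow x_0$ in the sense that $x>x_0$ eventually and $x\to x_0$. Since $\theta_{x_0}=0$ and $\theta'_x=1/\eta''(\theta_x)$, it follows that $0<\theta_x\to0$ and $\theta_x\sqrt{t\eta''(0)}\sim y\to\infty$. Proposition \ref{prop:tail}, with $\theta_*=0$ and $\psi(0)=1$, gives the two equivalents of $\PP(W_t>y)$ in $(ii)$.

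Moreover, $\eta^*(x_0)=0$ and $(\eta^*)'(x)=\theta_x$. So, for every $m\geq2$, Taylor's formula gives
\begin{equation}\label{eq:cramer}
t\eta^*(x)=\frac{y^2}2+y^2\sum_{j=1}^{m-2}\eta''(0)^{(j+2)/2}\frac{\theta_{x_0}^{(j+1)}}{(j+2)!}\Big(\frac y{\sqrt t}\Big)^j+o(y^mt^{1-m/2}).
\end{equation}
The case $m=2$ completes $(ii)$. Under the hypothesis of $(iii)$ the remainder tends to $0$, and $(iii)$ follows.

\medskip
\noindent{\it Proof of Part $(i)$.} By passing to subsequences, we may suppose that $y\to y_*\in[-\infty,\infty]$. Formula \eqref{eq:key} with $\theta=0$ and $u=\xi/\sqrt{t\eta''(0)}$ shows that $\E[\re^{\im\xi W_t}]\to\re^{-\xi^2/2}$. Hence, if $y_*<\infty$, both probabilities tend to $\PP(N>y_*)>0$. If $y_*=\infty$, then \eqref{eq:cramer} with $m=3$ gives $t\eta^*(x)=y^2/2+o(1)$. By $(ii)$, applied along the subsequence, $\PP(W_t>y)\sim\re^{-y^2/2}/(y\sqrt{2\pi})\sim\PP(N>y)$.\hfill$\square$

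\subsection{Proof of Theorem \ref{thm:stable}}

We use the classical fact that a randomly weighted sum of i.i.d.\ strictly stable variables, with independent non-negative weights, is a scale mixture of their law. For $v\geq0$, let $G(v,\cdot)$ be the distribution function with characteristic function $\re^{-v\lambda\ell}$. Since $\ell(r\xi)=r^\alpha\ell(\xi)$ for $r\geq0$, conditioning on the Poisson times gives
\[
\PP(S_t/t^{1/\alpha}\leq y)=\E[G(V_t,y)],\qquad V_t:=\frac1{\lambda t}\sum_{n:\,T_n\leq t}F(t-T_n)^\alpha.
\]
Here $\E[V_t]=1-\delta_t$, with $\delta_t:=t^{-1}\int_0^t(1-F(s)^\alpha)\,\rd s\in[0,1]$, and $\mathrm{Var}(V_t)\leq1/(\lambda t)$.

For $v>0$, L\'evy's inversion formula and the Riemann--Lebesgue lemma give the absolutely convergent representation
\[
G(v,y)-G(1,y)=\frac1{2\pi}\int_\R\re^{-\im\xi y}\,\frac{\re^{-\lambda\ell(\xi)}-\re^{-v\lambda\ell(\xi)}}{\im\xi}\,\rd\xi.
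\]
Thus, for $j=1,2$, $v\geq1/2$ and all $y$,
\[
|\partial_v^jG(v,y)|\leq\int_\R|\lambda\ell(\xi)|^j\,\re^{-\lambda|c\xi|^\alpha/2}\,\frac{\rd\xi}{|\xi|}<\infty.
\]
Consequently, for a constant $C'$ independent of $y$,
\[
|G(v,y)-G(1,y)-(v-1)\,\partial_vG(1,y)|\leq C'(v-1)^2\quad\text{for all }v\geq0.
\]
For $v\geq1/2$ this is Taylor's formula. For $v<1/2$ it holds because the left-hand side is bounded. Now put $v=V_t$ and take expectations. Since $|\E[V_t]-1|=\delta_t$ and $\E[(V_t-1)^2]\leq\delta_t+1/(\lambda t)$, the theorem follows.\hfill$\square$

\end{document}
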